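\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wo}{\widehat{\omega}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\title{Data-Driven VCG Mechanisms with Consistent Estimators:\\
A Short Proof and Two Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We revisit the theorem of Bergemann, Bojko, D\"utting, Paes Leme,
Xu and Zuo that data-driven VCG mechanisms become approximately truthful when
the state is estimated consistently. As printed, the theorem is false: it
needs a restriction on the Groves term, and Wasserstein continuity of
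posteriors is too weak for pointwise consistent estimators. We give a
counterexample to each point and an elementary proof, less than a page long,
of the corrected theorem. For uniformly consistent estimators, we obtain the
printed conclusion in every instance where it is true. For pointwise
consistent estimators, our condition on posteriors is the weakest that works
for all payoffs and estimators.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

An agent who knows something about her rivals' values can usually manipulate
an efficient mechanism that relies on reports alone. \citet{BBDPXZ} propose to
wait until the allocation has been made, estimate the common state from new
data, and evaluate Vickrey--Clarke--Groves (VCG) transfers at the estimate.
Their main result for general payoffs, Theorem~2, asserts that the largest
gain from misreporting vanishes as the estimator converges. Its proof runs
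through three lemmas, Kantorovich--Rubinstein duality, and the
Arzel\`a--Ascoli theorem. We ask how little is needed to reach this conclusion.

\subsection{Framework and Results}

We keep their model. Our proof of Theorem~\ref{th:main} has two steps. First,
an agent's payoff equals social welfare up to a constant and an estimation
error, so she gains at most twice that error by lying. Second, the error is
small at all allocations outside a set of states that shrinks to the empty
set. It then suffices that this set become unlikely under all posteriors at
once.

We do not prove the statement exactly as printed, because it fails in two
ways. First, it allows an arbitrary Groves term. When the estimator depends
on the allocation, an agent can move the expectation of that term
(Example~\ref{ex:groves}). We allow every Groves term whose expectation she
cannot move, which is the case the original proof treats. We also allow
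Lipschitz terms, which include those of the pivot mechanism.

Second, for pointwise consistent estimators, the printed statement assumes
that posteriors are Lipschitz in the Wasserstein distance.
Example~\ref{ex:wasserstein} satisfies all of its hypotheses, yet no transfer
rule of any kind makes the gain from lying vanish. We replace the assumption
by continuity of the posterior probability of each event or, more generally,
by uniform countable additivity. Proposition~\ref{prop:necessity} shows that
the latter cannot be weakened. Under the printed hypotheses on estimators and
posteriors, the gain still vanishes at each type profile and in probability
(Corollary~\ref{cor:pointwise}).

\subsection{Related Literature}

The model, the mechanisms, and the theorem are due to \citet{BBDPXZ}, who
build on \citet{Vickrey}, \citet{Clarke}, \citet{Groves}, and
\citet{Mezzetti}. Theirs is the only earlier argument for the theorem that we
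know. Our first step condenses their Lemmas~1 and~2 while keeping track of
the Groves term, and we treat uniform consistency by the same standard
truncation as they do. \citet{Landolt} make a similar reduction of VCG
incentives to estimation error in a learning setting.

The main simplification concerns pointwise consistency, where one inequality
replaces their equicontinuity argument. Its ingredients are classical. The
shrinking sets are those used to prove Egorov's theorem
\citep[Theorem~2.33]{Folland}, and the compactness step is the usual proof of
Dini's theorem \citep[Theorem~7.13]{Rudin}. Uniform countable additivity is
familiar from the theory of weak compactness of measures \citep{BDS}; see
also \citet{Cassese}. We borrow these ideas but invoke none of these results.
Example~\ref{ex:wasserstein} adapts the obstruction to efficient auctions
found by \citet{Maskin} and developed by \citet{JM}.

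\subsection{Outline}

Sections~\ref{sec:model} and~\ref{sec:mechanisms} recall the definitions.
Section~\ref{sec:vcg} proves the theorem and shows that both corrections are
needed. Section~\ref{sec:conclusion} concludes. The appendix proves
Proposition~\ref{prop:necessity}, on which the theorem does not rely.

\section{Model}\label{sec:model}

\subsection{Set-up}

\paragraph{Payoffs.} Agents $1,\dots,n$ face a compact set $X$ of
allocations. The state $\omega$ lies in a compact metric space $(\Omega,d)$
of diameter $D$. Agent $i$ has a preference type $\theta_i\in\Theta_i$ and
receives $u_i(x,\omega,\theta_i)$ plus her transfer. Throughout, $u_i$ is
bounded, continuous in $x$, and $L_i$-Lipschitz in $\omega$, with $L_i$
independent of $x$ and $\theta_i$.

\paragraph{Information.} The state is drawn from a full-support prior
$\pi^0$, and $r\in[0,1]$ is drawn independently from Lebesgue measure
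$\lambda$. A signal of agent $i$ is a measurable map $\bS_i$ from
$\Omega\times[0,1]$ to a compact metric space $\cS_i$. It belongs to a
feasible set $\Psi_i$. We write $\cS=\prod_i\cS_i$, and $\Psi=\prod_i\Psi_i$
carries a metric. A type $\xi_i=(\theta_i,s_i,\bS_i)$ includes a realization
$s_i$ in the support of the law of $\bS_i$. For each $\bS\in\Psi$, fix a
regular conditional distribution $\pi_{\bS}(\cdot\mid s)$ of $\omega$ given
$\bS=s$. The posterior at a type profile $\xi=(\theta,s,\bS)$ is
$\mu_\xi=\pi_{\bS}(\cdot\mid s)$.

\paragraph{Efficiency.} Fix a rule $x^*$ such that $x^*(\xi)$ maximizes
expected welfare
\[
W_\xi(x)=\int_\Omega\sum_j u_j(x,\omega,\theta_j)\,d\mu_\xi(\omega).
\]

\subsection{Example}

Both counterexamples use the following environment.

\begin{Ex}[Auction with an informed bidder]\label{ex:auction}
One item goes to agent~1 if $x=1$ and to agent~2 if $x=0$. Let
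$\Omega=[0,1]$, $\Theta_1=\{1,2\}$, and
\[
u_1=\theta_1x,\qquad u_2=3\omega(1-x).
\]
Agent~2 has a single type. Agent~1 has the single feasible signal
$\bS_1=\omega$, so we write her type as $(\theta_1,s)$. The posterior is the
point mass at $s$. Efficiency requires that she win if $\theta_1>3s$ and lose
if $\theta_1<3s$. We give the prior an atom at each point $1/k$, $k\geq1$, so
that the signal realizations used below have positive probability.
\end{Ex}

\section{Mechanisms and Implementation}\label{sec:mechanisms}

An \emph{estimator} is a measurable map
$\wo:\Omega\times[0,1]\times X\to\Omega$ such that each
$\wo^x=\wo(\cdot,\cdot,x)$ is independent of the signals given $\omega$. A
\emph{data-driven mechanism} $(x^*,t)$ collects reports $\xi'$, selects
$x=x^*(\xi')$, observes $\wo^x$, and pays $t_i(\xi',\wo^x)$ to agent $i$.

Let $\E_\xi$ denote integration of $(\omega,r)$ against
$\mu_\xi\times\lambda$. Suppose the true profile is $\xi$, agent $i$ reports
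$\xi_i'$, and the others are truthful. By conditional independence, her
expected payoff is
\[
\E_\xi\bigl[u_i(x,\omega,\theta_i)+t_i(\xi_i',\xi_{-i},\wo^x)\bigr],
\qquad x=x^*(\xi_i',\xi_{-i}).
\]

\begin{Def}[Regret]
The \emph{regret} at $\xi$ is the supremum, over $i$ and $\xi_i'$, of this
payoff minus its value at $\xi_i'=\xi_i$. The mechanism \emph{permits
implementation in $\epsilon$-posterior equilibrium} if the regret is at most
$\epsilon$ at every $\xi$.
\end{Def}

\section{Data-Driven VCG Mechanisms}\label{sec:vcg}

A \emph{data-driven VCG mechanism} pays, at reports $\xi$ and estimate $w$,
\[
t_i(\xi,w)=h_i(\xi_{-i},w)+\sum_{j\neq i}u_j(x^*(\xi),w,\theta_j),
\]
where the \emph{Groves term} $h_i$ is any integrable function.

\begin{Def}[Admissible mechanisms]
The term $h_i$ is \emph{neutral} if, at every $\xi$, the expectation
$\E_\xi[h_i(\xi_{-i},\wo^{x^*(\xi_i',\xi_{-i})})]$ does not depend on
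$\xi_i'$. A data-driven VCG mechanism is \emph{$K$-admissible} if each $h_i$
is either neutral or $K$-Lipschitz in $w$.
\end{Def}

If the estimator does not depend on the allocation, every Groves term is
neutral, so admissibility is no restriction. The pivot term is
$-\sum_{j\neq i}u_j(y,w,\theta_j)$ for an allocation $y$ determined by
$\xi_{-i}$. The pivot mechanism is therefore $K$-admissible with
$K=\sum_jL_j$, for any estimator.

\subsection{Consistent Estimators}

A sequence $\{\wo_m\}_m$ is \emph{pointwise consistent} if, for all
$\delta>0$, $\omega$, and $x$,
\[
p_m^\delta(\omega,x)\equiv
\lambda\{r: d(\wo_m(\omega,r,x),\omega)>\delta\}\longrightarrow0.
\]
It is \emph{uniformly consistent} if, for each $\delta$, this convergence is
uniform in $(\omega,x)$. It is \emph{uniformly Lipschitz in the allocation}
if $X$ is a metric space and the maps $x\mapsto\wo_m(\omega,r,x)$ share a
Lipschitz constant $L_X$. The mean error, which is measurable in $\omega$,
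satisfies
\begin{equation}\label{eq:error}
e_m(\omega,x)\equiv\int_0^1 d(\wo_m(\omega,r,x),\omega)\,dr
\leq\delta+D\,p_m^\delta(\omega,x).
\end{equation}

Theorem~2 of \citet{BBDPXZ} claims the conclusion of Theorem~\ref{th:main}
below for all data-driven VCG mechanisms. In place of (a) or (b), it assumes
that $\Psi$ is compact and that $(\bS,s)\mapsto\pi_{\bS}(\cdot\mid s)$ is
Lipschitz in the Wasserstein distance $W_1$. We use the following notions
instead.

\begin{Def}[Regularity of posteriors]
Posteriors are \emph{setwise continuous} if
$(\bS,s)\mapsto\pi_{\bS}(B\mid s)$ is continuous for each Borel set $B$. They
are \emph{uniformly countably additive} if $\sup_\xi\mu_\xi(B_m)\to0$
whenever Borel sets $B_m$ decrease to the empty set.
\end{Def}

The first property holds if posteriors are Lipschitz in total variation. The
second holds if they have uniformly bounded densities with respect to the
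prior.

\begin{Th}[Consistent estimator]\label{th:main}
Fix $K\geq0$, and suppose one of the following holds:
\begin{enumerate}
\item $\{\wo_m\}_m$ is uniformly consistent.
\item $\{\wo_m\}_m$ is pointwise consistent and uniformly Lipschitz in the
allocation, and either \textup{(a)} $\Psi$ is compact and posteriors are
setwise continuous, or \textup{(b)} posteriors are uniformly countably
additive.
\end{enumerate}
Then there are non-negative $\epsilon_m\to0$ such that, for each $m$, every
$K$-admissible data-driven VCG mechanism for $\wo_m$ permits implementation
in $\epsilon_m$-posterior equilibrium.
\end{Th}

\begin{proof}
Set $C=K+\sum_jL_j$ and
$\epsilon_m=2C\sup_{\xi,x}\E_\xi[e_m(\omega,x)]$.

\medskip\noindent\emph{Step 1: the regret is at most $\epsilon_m$.} Fix $i$
and $\xi$. A neutral $h_i$ does not affect the gain from any report, so we
may replace it by zero. Then
$f_x(w)=h_i(\xi_{-i},w)+\sum_{j\neq i}u_j(x,w,\theta_j)$ is $C$-Lipschitz in
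$w$. A report that leads to allocation $x$ gives agent $i$
\begin{equation}\label{eq:payoff}
W_\xi(x)+\E_\xi[h_i(\xi_{-i},\omega)]
+\E_\xi[f_x(\wo_m^x)-f_x(\omega)].
\end{equation}
The truthful report maximizes the first term, the second does not depend on
the report, and the third is at most $C\,\E_\xi[e_m(\omega,x)]$ in absolute
value. Hence
\begin{equation}\label{eq:regret}
\text{regret at }\xi\;\leq\;2C\sup_x\E_\xi[e_m(\omega,x)]\;\leq\;\epsilon_m.
\end{equation}

\noindent\emph{Step 2: $\epsilon_m\to0$.} By \eqref{eq:error}, $e_m\to0$
uniformly under condition~1, which settles that case, and pointwise under
condition~2. In the latter case, fix $\delta>0$ and a finite $\delta$-net $F$
of $X$, and let
\[
B_m=\{\omega: e_k(\omega,y)>\delta\text{ for some }k\geq m,\ y\in F\}.
\]
Since $F$ is finite, these Borel sets decrease to the empty set. Since $e_m$
is $L_X$-Lipschitz in $x$ and at most $D$,
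\begin{equation}\label{eq:bad}
e_m(\omega,x)\leq(1+L_X)\delta+D\,\mathbf{1}_{B_m}(\omega)
\qquad\text{for all }\omega,x.
\end{equation}
For large $m$, we have $\mu_\xi(B_m)\leq\delta$ at every $\xi$. Under (b),
this is immediate. Under (a), the compact sets
$\{(\bS,s):\pi_{\bS}(B_m\mid s)\geq\delta\}$ decrease and have empty
intersection, so they are eventually empty. Integrating \eqref{eq:bad} now
gives $\epsilon_m\leq2C(1+L_X+D)\delta$ for large $m$, and $\delta$ was
arbitrary.
\end{proof}

\subsection{Necessity of the Corrections}

\paragraph{The Groves Term.} The argument of \citet[Appendix~A.1]{BBDPXZ}
drops $h_i$ at the outset. This is legitimate only for neutral terms.

\begin{Ex}[Informed bidder: a manipulable Groves term]\label{ex:groves}
In Example~\ref{ex:auction}, let
\[
\wo_m(\omega,r,x)=\omega\pm(1-x)\,\frac{\omega(1-\omega)}{m},
\]
with the plus sign if $r\leq1/2$. This estimator takes values in $[0,1]$ and
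is unbiased and uniformly consistent. Let $h_1(w)=\mathbf{1}\{w\neq1/4\}$. If
type $(1,1/4)$ is truthful, she wins, the estimate is $1/4$, and her payoff
is $1$. If she reports $(1,1)$, she loses, the estimate differs from $1/4$,
and her expected payoff is $1+3/4$. The regret is thus at least $3/4$ for
every $m$.
\end{Ex}

More generally, suppose some $h_i$ is not neutral. Then at some profile, a
misreport changes its expectation. Multiplying $h_i$ by a large constant of
the appropriate sign makes the regret arbitrarily large, because the $u_j$
are bounded. So the printed conclusion can hold only if all Groves terms are
neutral, and then Theorem~\ref{th:main} applies to every data-driven VCG
mechanism. In particular, under condition~1, the theorem yields the printed
conclusion whenever that conclusion is true.

\paragraph{Posterior Beliefs.} The proof of part~2 of their Lemma~3 bounds a
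difference $|\int e_m\,d\mu-\int e_m\,d\mu'|$ by $D\,W_1(\mu,\mu')$. Duality
gives this bound when $e_m$ is $D$-Lipschitz in $\omega$, but $e_m$ is only
known to be bounded by $D$. The bound is valid with total variation in place
of $W_1$. With $W_1$, the conclusion itself fails.

\begin{Ex}[Informed bidder: Wasserstein continuity is insufficient]
\label{ex:wasserstein}
In Example~\ref{ex:auction}, $\Psi$ is a singleton, and the posteriors at $s$
and $s'$ are at $W_1$-distance $|s-s'|$. Let $\wo_m=1$ if $\omega=1/m$, and
$\wo_m=\omega$ otherwise. This estimator ignores the allocation, and in each
state it errs for at most one $m$. All the printed hypotheses therefore hold.

For $m\geq4$, type $(1,1/m)$ wins and type $(2,1)$ loses. Both know that the
estimate will be $1$, whatever they report. In any data-driven mechanism
$(x^*,t)$, let $\tau$ and $\tau'$ be the transfers for these two reports at
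estimate $1$. If neither type gains more than $\epsilon$ by imitating the
other, then
\[
1+\tau+\epsilon\geq\tau'\qquad\text{and}\qquad\tau'+\epsilon\geq2+\tau.
\]
Adding the inequalities gives $\epsilon\geq1/2$.
\end{Ex}

In fact, no assumption on posteriors weaker than 2(b) can serve for all
payoffs and estimators.

\begin{Prop}[Necessity of uniform countable additivity]\label{prop:necessity}
Let $n\geq2$, and fix a state space, prior, and signals whose posteriors are
not uniformly countably additive. Then there are preference types and payoffs
on $X=\{0,1\}$, pointwise consistent estimators $\wo_m$ that do not depend on
the allocation, and $\epsilon>0$ such that, for every $m$, every data-driven
VCG mechanism for $\wo_m$ has regret at least $\epsilon$ at some profile.
\end{Prop}

The proof, in Appendix~\ref{app:proof}, places the estimator's mistakes on
sets that witness the failure of uniform countable additivity.

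\subsection{Extensions and Discussion}

\paragraph{Arbitrary Posteriors.} Inequalities \eqref{eq:regret}
and~\eqref{eq:bad} use no assumption on posteriors or on $\Psi$. They
therefore show what remains true under the printed Wasserstein hypothesis.

\begin{Cor}[Convergence without regular posteriors]\label{cor:pointwise}
Let $\{\wo_m\}_m$ be pointwise consistent and uniformly Lipschitz in the
allocation. Let $R_m(\xi)$ be the supremum of the regret at $\xi$ over
$K$-admissible mechanisms for $\wo_m$. Then $R_m(\xi)\to0$ for each $\xi$.
Moreover, for each $\eta>0$ there is $m_0$ such that, for all $m\geq m_0$ and
$\bS\in\Psi$, we have $\sup_\theta R_m(\theta,s,\bS)\leq\eta$ on a set of
realizations $s$ of probability at least $1-\eta$.
\end{Cor}

\begin{proof}
By \eqref{eq:regret} and \eqref{eq:bad},
$R_m(\xi)\leq2C[(1+L_X)\delta+D\mu_\xi(B_m)]$. The first claim follows
because $\mu_\xi(B_m)\to0$ and $\delta$ is arbitrary. For the second, choose
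$\delta$ with $2C(1+L_X+D)\delta\leq\eta$. The posterior probability of $B_m$
has mean $\pi^0(B_m)$, so it exceeds $\delta$ with probability at most
$\pi^0(B_m)/\delta$. This bound tends to zero and does not depend on $\bS$.
\end{proof}

\paragraph{Exact Implementation.} The last term of \eqref{eq:payoff} vanishes
if $\wo=\omega$. It also vanishes if the estimator is unbiased, payoffs are
affine in the state, and each $h_i$ is affine in $w$ or neutral. The regret
is then zero. This gives Proposition~1 and Theorem~1 of \citet{BBDPXZ}, the
latter with a restriction on $h_i$ that Example~\ref{ex:groves} shows cannot
be dropped.

\paragraph{Rates of Convergence.} Our choice of $\epsilon_m$ satisfies
$\epsilon_m\leq2C\sup_{\omega,x}e_m(\omega,x)$. Any uniform rate for the mean
error thus passes directly to the regret. For instance, the frequency of
clicks in $m$ independent impressions estimates a click-through rate with
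mean error at most $1/(2\sqrt m)$, which gives $\epsilon_m\leq C/\sqrt m$.

\section{Discussion and Conclusion}\label{sec:conclusion}

Approximate truthfulness of data-driven VCG mechanisms follows from the
payoff identity \eqref{eq:payoff} and the error bound \eqref{eq:bad}. Each
correction has an economic reading. The Groves term must not offer a large
reward for steering the data through the allocation. And agents must not be
able to locate the increasingly rare states in which the designer's estimate
is poor.

\appendix
\section{Proofs Appendix}

\subsection{Proposition~\ref{prop:necessity}}\label{app:proof}

\begin{proof}
By hypothesis, there are Borel sets $B_m$ decreasing to the empty set for
which the non-increasing sequence $\sup_\xi\mu_\xi(B_m)$ has a positive
limit. Choose $c>0$ and feasible posteriors $\mu_m$ with $\mu_m(B_m)\geq c$
for all $m$. The space $\Omega$ is then infinite, so $D>0$. Take
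$a,b\in\Omega$ with $d(a,b)=D$, and set
\[
\Theta_1=[-1,D+1],\qquad u_1=\theta_1x,\qquad u_2=(1-x)\,d(\omega,a).
\]
All other payoffs are zero and all other $\Theta_j$ are singletons.

Let $\wo_m$ equal $\omega$ outside $B_m$ and a constant, either $a$ or $b$,
on $B_m$. Every state eventually leaves $B_m$, so the sequence is pointwise
consistent however the constants are chosen. Put
\[
v=\int d(\omega,a)\,d\mu_m,\qquad
\widehat v=\int d(\wo_m,a)\,d\mu_m.
\]
The two choices of constant give values of $\widehat v$ that differ by
$D\mu_m(B_m)\geq Dc$. For each $m$, make a choice with
$|\widehat v-v|\geq Dc/2$.

Consider a profile with posterior $\mu_m$ and $\theta_1=(v+\widehat v)/2$.
Every Groves term is neutral, so up to a constant agent~1 receives $\theta_1$
from winning and $\widehat v$ from losing. She can secure either outcome by
reporting the preference type $D+1$ or $-1$. When truthful, she wins exactly
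if $\theta_1>v$, whereas she prefers to win exactly if
$\theta_1>\widehat v$. Since $\theta_1$ lies strictly between $v$ and
$\widehat v$, the truthful report gives her the worse outcome. The regret is
therefore at least $|\widehat v-v|/2\geq Dc/4$.
\end{proof}

\end{document}
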